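\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\ve{\varepsilon}
\def\ct{\mathsf{c}}
\def\bx{\mathbf{x}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Ap\'ery's approximations in lowest terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irrationality measure which can be read off from Ap\'ery's approximations to $\zeta(3)$ depends on the greatest common divisor $g_n$ of their numerators and denominators. A conjecture posed in the Ramanujan Challenge asserts that $g_n=e^{o(n)}$. We show that $g_n\geq e^{\ve n}$ for at most $O(\ve^{-3}\log(2/\ve))$ indices between $N$ and $2N$, uniformly in $N$. This determines the approximation exponent of the reduced fractions and shows that Ap\'ery's value for it is exact. The conjecture itself remains open on a set of $O_{\ve}(\log N)$ indices up to $N$.

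The proof rests on a gap principle for the contents of linear forms satisfying a recursion of arbitrary order. We also treat $\zeta(2)$, and prove that $\log g_n$ is at most $n^{3/5+o(1)}$ on average.
\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery's proofs \cite{Ap,vdP} of the irrationality of $\zeta(3)$ and $\zeta(2)$ start from the recursions
\begin{gather}
(n+1)^3u_{n+1}-(34n^3+51n^2+27n+5)u_n+n^3u_{n-1}=0,\tag{R3}\\
(n+1)^2u_{n+1}-(11n^2+11n+3)u_n-n^2u_{n-1}=0.\tag{R2}
\end{gather}
Let $\{a_n\}$ and $\{b_n\}$ be the solutions of (R3) with $(a_0,a_1)=(0,6)$ and $(b_0,b_1)=(1,5)$. Put $d_n:=\lcm(1,\ldots,n)$ and $\kappa:=4\log(1+\sqrt2)$. The argument for $\zeta(3)$ uses three facts:
\begin{itemize}
\item $b_n$ and $d_n^3a_n$ are positive integers for $n\geq1$;
\item $b_n=e^{\kappa n+o(n)}$ and $d_n=e^{n+o(n)}$;
\item $|\zeta(3)-a_n/b_n|=e^{-2\kappa n+o(n)}$.
\end{itemize}
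These bound the denominator $q_n$ of $a_n/b_n$ only from above. Its exact value is
\[
q_n=\frac{d_n^3b_n}{g_n},\qquad\text{where}\qquad g_n:=\gcd(d_n^3a_n,\,d_n^3b_n).
\]
Common factors of exponential size do occur in closely related constructions, and removing them is how Hata \cite{Ha} and Rhin--Viola \cite{RV} improved the irrationality measure of $\zeta(3)$; see \cite{LBK} for recent progress. So we may ask:

\smallskip
\textbf{(1)} Do Ap\'ery's own fractions become better approximations once they are reduced?

\textbf{(2)} For a general recursion, how often can a single term have a large common factor which its neighbors do not share?
\smallskip

\noindent We shall see that the answer to \textbf{(1)} is no, as far as the approximation exponent is concerned. The answer to \textbf{(2)} is: a bounded number of times between any $N$ and $2N$.

\medskip
\textbf{The gcd problem.} A strong form of \textbf{(1)} is among the open conjectures of the Ramanujan Challenge \cite[Appendix B, Conjecture 2]{RC}.

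\medskip
\noindent\textbf{Problem:} \emph{Show that $g_n=e^{o(n)}$, and hence that Ap\'ery's bound on the irrationality measure is optimal for his sequence.}
\medskip

\noindent We prove the second assertion, and we prove the first outside a very thin set of indices.

\begin{thm}\label{tA}
For all $N\geq1$ and $0<\ve\leq1$,
\[
\#\{\,N<n\leq 2N\mid \log g_n\geq\ve n\,\}\ll\ve^{-3}\log(2/\ve),
\]
with an absolute implied constant. In particular, $g_n<e^{\ve n}$ for all but $O_{\ve}(\log N)$ of the integers $n\leq N$. The same holds for Ap\'ery's approximations to $\zeta(2)$, with $d_n^2$ in place of $d_n^3$.
\end{thm}

We do \emph{not} prove that $g_n=e^{o(n)}$ along the full sequence: a lacunary set of exceptions is not excluded (see Remark \ref{rEnd}). Such a set has no effect on the \emph{approximation exponent}, defined as in \cite[\S2.1]{LBK} to be the lower limit of
\[
\delta_n:=-1-\frac{\log|\zeta(3)-a_n/b_n|}{\log q_n}.
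\]

\begin{cor}\label{cA}
We have $\liminf\delta_n=\delta:=\frac{\kappa-3}{\kappa+3}=0.0805\ldots$, the value which yields Ap\'ery's irrationality measure $1+1/\delta=13.417\ldots$. The lower limit is the same along every increasing sequence of indices $\{n_i\}$ with $n_{i+1}/n_i\to1$.
\end{cor}

For most indices one can save a power of $n$.

\begin{thm}\label{tB}
For $N\geq2$ we have $\frac1N\sum_{n\leq N}\log g_n\ll N^{3/5}(\log N)^{1/5}$.
\end{thm}

The closest earlier work known to us concerns the prime divisors of $b_n$. Gessel \cite{Ge} proved that $b_n$ satisfies Lucas congruences, and Luca and Shparlinski \cite{LS} studied its prime factors for almost all $n$. The usual way to count the zeros of such a sequence modulo $p$ is to attach a polynomial to the gap between two of them; compare \cite{LS,Sa}. Applied one prime at a time, this leads to the exponent $\frac23$ in Theorem \ref{tB}, and to $O_\ve(N^{2/3})$ exceptions in Theorem \ref{tA} (Remark \ref{r23}). We know of no published bound for the exceptional set, though we have not seen the individual submissions to the Challenge.

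In \S\S\ref{S2}--\ref{S3} we answer \textbf{(2)} for recursions of any order (Theorem \ref{tC}). Theorem \ref{tA} and its Corollary are deduced in \S\ref{S4}, and Theorem \ref{tB} is proved in \S\ref{S5}. Here is the idea of the main argument.

Write $g_n=s_ne_n$, where the \emph{systematic} factor $s_n$ is the part common to two consecutive terms, and the \emph{accidental} factor $e_n$ is the rest. Congruences show that $s_n$ is always small. The $e_n$ with $N<n\leq2N$ all divide one integer of size $e^{O(N)}$, so if many of them are large, then two nearby ones must have a large common divisor. That divisor is at most the height of the transfer matrix joining the two indices. For indices $H$ apart, multiplying out the recursion bounds the logarithmic height by $O(H\log N)$, which is too weak when $H$ is a small multiple of $N$. However, the small primes cancel, because the solutions have small denominators; this is a short-interval form of the ``factorial reduction'' observed in \cite{EDM}. The resulting bound $O(H\log(eN/H))$ forces exceptional indices apart by a fixed proportion of $N$. The count is in the spirit of Gallagher's larger sieve \cite{Ga}, and the conclusion resembles Mumford's gap principle \cite{Mu}.

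\section{Systematic and accidental factors}\label{S2}

\subsection{Ap\'ery systems}\label{S21}

The \emph{content} $\ct(M)$ of a nonzero rational matrix or vector is the positive generator of the fractional ideal spanned by its entries. Thus $\|M\|_p:=|\ct(M)|_p$ is the largest $p$-adic absolute value of an entry, and $\|MM'\|_p\leq\|M\|_p\|M'\|_p$.

\begin{defn}\label{d21}
An \emph{Ap\'ery system} of rank $\rho\geq2$ consists of matrices $X_n\in\mathrm{GL}_{\rho}(\QQ)$ ($n\geq1$) and a row vector $\ell\in\ZZ[x]^{\rho}$ whose entries have no common complex zero. Writing $\bx_n:=\ell(n)X_n$, we require:
\begin{itemize}
\item[(a)] $X_{n+1}=T(n)X_n$ for some $T\in\mathrm{GL}_{\rho}(\QQ(x))$. The finite poles of $T$ and the zeros of $\det T$ are rational numbers other than positive integers, and $\det T$ has a finite nonzero limit at $\infty$.
\item[(b)] For some integer $C\geq1$, the matrix $C^nd_{Cn}^{\,C}X_n$ is integral for every $n$.
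\item[(c)] For large $n$, the $\rho$ coordinates of $\bx_n$ form a basis of solutions of a recursion
\[
u_{n+\rho}+f_{\rho-1}(n)u_{n+\rho-1}+\cdots+f_0(n)u_n=0.
\]
Here each $f_i\in\QQ(x)$ is finite at $\infty$, and the roots of $\lambda^{\rho}+\sum_if_i(\infty)\lambda^i$ satisfy $0<|\lambda_1|<\cdots<|\lambda_{\rho}|$.
\end{itemize}
The \emph{accidental factor} of $\bx_n$ is the positive integer
\begin{equation}\label{e21}
e_n:=\ct(\bx_n)/\ct(X_n).
\end{equation}
\end{defn}

One should think of $\bx_n$ as the coefficient vector of a linear form in $\rho$ constants. We allow a nonconstant $\ell$ so that the recursion in (c) may have apparent singularities at irrational points, as often happens for recursions derived from contiguity relations.

\begin{example}\label{ex21}
Put $P(x):=34x^3+51x^2+27x+5$, $\ell:=(1,0)$, and
\[
X_n:=\begin{pmatrix}a_n&b_n\\a_{n+1}&b_{n+1}\end{pmatrix},\qquad
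T(x)=\begin{pmatrix}0&1\\-\frac{(x+1)^3}{(x+2)^3}&\frac{P(x+1)}{(x+2)^3}\end{pmatrix}.
\]
This is an Ap\'ery system with $\bx_n=(a_n,b_n)$ and characteristic roots $17\pm12\sqrt2$. In the same way, (R2) gives one with roots $\frac12(11\pm5\sqrt5)$.
\end{example}

Fix an Ap\'ery system for the rest of \S\S\ref{S2}--\ref{S3}. Implied constants depend on it alone. Our goal is the following.

\begin{thm}\label{tC}
For all $N\geq1$ and $0<\ve\leq1$,
\[
\#\{\,N<n\leq2N\mid\log e_n\geq\ve N\,\}\ll\ve^{-\rho-1}\log(2/\ve).
\]
\end{thm}

\subsection{Local estimates}\label{S22}

Call $\alpha x+\beta$ \emph{primitive} if $\alpha\neq0$ and $\beta$ are coprime integers. By (a), there is a polynomial $Q$, equal to a nonzero integer times a product of (say) $D$ primitive linear forms, such that $QT$ has entries in $\ZZ[x]$ and $Q(n)\neq0$ for $n\geq1$. Also, $\det T$ is a rational constant times a quotient of two products of primitive linear forms, with \emph{equally many} factors above and below.

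A prime is \emph{good} if the following are all units at that prime: $C$, $\det X_1$, the two constants just mentioned, and the leading coefficients of all these linear forms. The remaining primes are \emph{bad}; there are finitely many.

\begin{lem}\label{l21}
Let $\alpha x+\beta$ be primitive, and let $I$ be a set of $h$ consecutive integers on which $0<|\alpha j+\beta|\leq M$. Put $v:=v_p\big(\prod_{j\in I}(\alpha j+\beta)\big)$. If $p\mid\alpha$ then $v=0$. Otherwise
\[
v_p(h!)\leq v\leq v_p(h!)+\log M/\log p.
\]
\end{lem}

\begin{proof}
The first claim is clear. If $p\nmid\alpha$, the number of $j\in I$ with $p^i\mid\alpha j+\beta$ is $\lfloor h/p^i\rfloor$ or $\lfloor h/p^i\rfloor+1$, and it is zero when $p^i>M$. Now sum over $i\geq1$.
\end{proof}

\begin{lem}\label{l22}
There is a constant $C_1$ such that, for $N\geq2$ and $1\leq n\leq2N$,
\[
\max\big\{\log\|X_n\|_p\,,\,-\log|\det X_n|_p\big\}\leq
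\begin{cases}
0&\text{if }p>C_1N,\\
C_1\log N&\text{if $p$ is good,}\\
C_1N&\text{if $p$ is bad.}
\end{cases}
\]
\end{lem}

\begin{proof}
The bounds for $\|X_n\|_p$ follow from (b), since the $p$-part of $d_{Cn}$ is at most $Cn$. For the determinant, write $\det X_n=\det X_1\prod_{j<n}\det T(j)$ and apply Lemma \ref{l21} to each linear factor, with $h=n-1$ and $M\ll N$. At a good prime the terms $v_p(h!)$ cancel, leaving $|v_p(\det X_n)|\ll\log N/\log p$. If moreover $p>M$, no factor is divisible by $p$. At a bad prime the numerator has valuation $O(N)$.
\end{proof}

\subsection{A common multiple}\label{S23}

\begin{prop}\label{p21}
There is a constant $B\geq1$ such that $\lcm\{e_n\mid N<n\leq2N\}\leq e^{BN}$ for all $N\geq2$.
\end{prop}

\begin{proof}
The matrix $M:=X_n/\ct(X_n)$ is integral, and $\ell(n)M$ has content $e_n$. Multiplying on the right by $\adj M$ shows that $e_n$ divides $\ct(\ell(n))\det M$. The entries of $\ell$ generate the unit ideal in $\QQ[x]$, so $\ct(\ell(n))$ divides a fixed positive integer. The logarithm of the least common multiple is therefore at most
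\[
O(1)+\sum_p\max_{N<n\leq2N}\big(\rho\log\|X_n\|_p-\log|\det X_n|_p\big).
\]
By Lemma \ref{l22} and Chebyshev's bound, this is $\ll\pi(C_1N)\log N+N\ll N$.
\end{proof}

\section{The gap principle}\label{S3}

Throughout this section $N\geq2$, and we write
\[
\psi(H):=H\log(eN/H)\qquad(1\leq H\leq N).
\]
This function is increasing, and $\psi(H)\geq\max\{H,\log N\}$.

\subsection{Transfer over a short interval}\label{S31}

\begin{prop}\label{p31}
Let $n,H$ be integers with $N<n<n+H\leq2N$, and put
\[
M_p:=\max_{n\leq m\leq n+H}\|X_mX_n^{-1}\|_p\geq1.
\]
Then $\sum_p\log M_p\ll\psi(H)$.
\end{prop}

\begin{proof}
Put $\Pi:=\prod_{j=n}^{n+H-1}Q(j)$. Since $X_mX_n^{-1}=T(m-1)\cdots T(n)$, we have
\begin{equation}\label{e31}
\log M_p\leq v_p(\Pi)\log p.
\end{equation}
We divide the primes into three classes.

\emph{Primes $p>H$.} We have $\log|\Pi|\leq DH\log N+O(H)$. By Lemma \ref{l21}, the good primes $p\leq H$ account for at least
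\[
D\sum_{p\text{ good}}v_p(H!)\log p=DH\log H+O(H)
\]
of this. So by \eqref{e31}, the primes $p>H$ contribute at most $DH\log(N/H)+O(H)\ll\psi(H)$.

\emph{Bad primes $p\leq H$.} Here \eqref{e31} and Lemma \ref{l21} give $\log M_p\ll H+\log N\ll\psi(H)$, and there are boundedly many such primes.

\emph{Good primes $p\leq H$.} For these we do not use \eqref{e31}. Lemma \ref{l22} gives
\[
\|X_mX_n^{-1}\|_p\leq\|X_m\|_p\,\|X_n\|_p^{\rho-1}\,|\det X_n|_p^{-1}\leq N^{O(1)}.
\]
Their total contribution is thus
\[
\ll\pi(H)\log N\ll H\cdot\frac{\log(2H)+\log(N/H)}{\log(2H)}\ll\psi(H).\qedhere
\]
\end{proof}

\subsection{Common divisors}\label{S32}

A set of integers is \emph{$w$-spaced} if any two of its elements differ by at least $w$.

\begin{lem}\label{l31}
There are positive integers $w$ and $N_0$ such that $\bx_{n_1},\ldots,\bx_{n_\rho}$ are linearly independent whenever $N_0\leq n_1<\cdots<n_{\rho}$ are $w$-spaced.
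\end{lem}

\begin{proof}
By Perron's theorem \cite[\S8.2]{El}, a recursion as in (c) has a basis of solutions $y^{(1)},\ldots,y^{(\rho)}$ with $y^{(i)}_{n+1}/y^{(i)}_n\to\lambda_i$. So it suffices to show that $\det(y^{(i)}_{n_k})_{i,k}\neq0$. Choose $\theta>1$ and $N_0$ so that, for $n\geq N_0$, all the $y^{(i)}_n$ are nonzero and
\[
\big|y^{(j)}_{n+1}/y^{(j)}_n\big|\geq\theta\,\big|y^{(i)}_{n+1}/y^{(i)}_n\big|\qquad(i<j).
\]
Consider the term $\prod_ky^{(\sigma(k))}_{n_k}$ of the determinant. If $\sigma(k)>\sigma(k+1)$, then exchanging these two values multiplies its modulus by at least $\theta^w$. Hence the diagonal term exceeds every other by a factor of at least $\theta^w$. Take $w$ with $\theta^w>\rho!$.
\end{proof}

\begin{thm}[Gap principle]\label{t31}
Let $N\geq N_0$, and let $N<n_1<\cdots<n_{\rho}\leq2N$ be $w$-spaced. Then
\[
\log\gcd(e_{n_1},\ldots,e_{n_{\rho}})\ll\psi(n_{\rho}-n_1).
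\]
\end{thm}

\begin{proof}
Write $G$ for the gcd, $n:=n_1$ and $H:=n_\rho-n_1$, and let $M_p$ be as in Proposition \ref{p31}. Let $Y$ be the matrix with rows $\bx_{n_i}$, and put $\Lambda:=YX_n^{-1}$. By Lemma \ref{l31}, $\det\Lambda$ is a nonzero rational number. We estimate it at every place.

The rows of $\Lambda$ are $\ell(n_i)X_{n_i}X_n^{-1}$, so $\|\Lambda\|_p\leq M_p$. By \eqref{e21},
\[
\|\bx_{n_i}\|_p=|e_{n_i}|_p\,\|X_{n_i}\|_p\leq|G|_p\,M_p\,\|X_n\|_p.
\]
Taking norms in $(\det\Lambda)X_n=(\adj\Lambda)Y$ and dividing by $\|X_n\|_p$, we get
\begin{equation}\label{e32}
|\det\Lambda|_p\leq|G|_p\,M_p^{\rho}.
\end{equation}

At the real place, the coefficients of the recursion in (c) are bounded (after enlarging $N_0$). So each $\bx_{n_i}$ is a combination of $\bx_n,\ldots,\bx_{n+\rho-1}$ with coefficients of size at most $e^{O(H)}$. For $0\leq j<\rho$, the entries of $\bx_{n+j}X_n^{-1}$ are values at $n$ of fixed rational functions. Therefore
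\begin{equation}\label{e33}
\log|\det\Lambda|\leq O(H+\log N).
\end{equation}
The product formula and \eqref{e32} give $\log G\leq\log|\det\Lambda|+\rho\sum_p\log M_p$. Now apply \eqref{e33} and Proposition \ref{p31}.
\end{proof}

\subsection{Counting the exceptions}\label{S33}

\begin{proof}[Proof of Theorem \ref{tC}]
We may assume $N\geq\max\{2,N_0\}$. Call $n\in(N,2N]$ \emph{exceptional} if $\log e_n\geq\ve N$, and put $k:=\lceil\rho B/\ve\rceil$, with $B$ as in Proposition \ref{p21}.

Let $S$ be a $w$-spaced set of $k$ exceptional indices, with diameter $H$. For each prime power $p^j$ ($j\geq1$) dividing $\lcm\{e_n\mid n\in S\}$, let $m$ be the number of $n\in S$ with $p^j\mid e_n$. Multiply the inequality
\[
m\leq\rho-1+\binom m\rho
\]
by $\log p$, and sum over these prime powers. The result is
\[
\sum_{n\in S}\log e_n\leq(\rho-1)BN+\sum_{S'\subseteq S,\ |S'|=\rho}\log\gcd\{e_n\mid n\in S'\}.
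\]
The left side is at least $k\ve N\geq\rho BN$. By Theorem \ref{t31}, the last sum is $\ll k^{\rho}\psi(H)$. Hence $y:=H/N\in(0,1]$ satisfies $y\log(e/y)\gg\ve^{\rho}$. Since $y\log(e/y)\ll\sqrt y$, this gives first $\log(e/y)\ll\log(2/\ve)$, and then
\begin{equation}\label{e34}
H\gg\frac{\ve^{\rho}N}{\log(2/\ve)}.
\end{equation}

Now list the exceptional indices in increasing order, keep every $w^{\text{th}}$ one, and cut the resulting list into consecutive runs of length $k$, with at most one shorter run left over. The full runs span disjoint subintervals of $(N,2N]$, so by \eqref{e34} there are $\ll\ve^{-\rho}\log(2/\ve)$ of them. As $wk\ll\ve^{-1}$, the Theorem follows.
\end{proof}

\section{The Problem and Ap\'ery's two recursions}\label{S4}

To apply Theorem \ref{tC} to Example \ref{ex21}, we must still bound the \emph{systematic factor} $s_n:=d_n^3\,\ct(X_n)$. This is a positive rational number, and $g_n=s_ne_n$. A prime will be said to divide a rational number if it divides the numerator.

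\subsection{Congruences}\label{S41}

From (R3) we have
\begin{equation}\label{e41}
a_nb_{n-1}-a_{n-1}b_n=6/n^3\qquad(n\geq1).
\end{equation}
This has three consequences:
\begin{itemize}
\item[(i)] $g_n\mid6d_n^6$, as one sees on multiplying by $d_n^6$.
\item[(ii)] $v_p(\ct(X_n))\leq0$ for every $p$, because $2v_p(\ct(X_n))\leq v_p(\det X_n)\leq1$.
\item[(iii)] If $p\geq5$ and $0\leq j\leq p-2$, then $p$ does not divide both $b_j$ and $b_{j+1}$, because $a_j$ and $a_{j+1}$ are $p$-integral.
\end{itemize}
The first congruence below is Gessel's \cite{Ge}, and the second is proved in the same way.

\begin{lem}\label{l41}
Let $p$ be an odd prime and $n=kp+j$, with $0\leq j<p$ and $2n<p^2$. Then
\[
b_n\equiv b_kb_j\qqu\text{and}\qquad p^3a_n\equiv a_kb_j\pmod p.
\]
\end{lem}

\begin{proof}
Ap\'ery's formulas \cite{vdP} read $b_n=\sum_{l=0}^nt(n,l)$ and $a_n=\sum_{l=0}^nt(n,l)\gamma(n,l)$, where
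\[
t(n,l):=\binom nl^2\binom{n+l}l^2,\qquad
\gamma(n,l):=\sum_{m=1}^n\frac1{m^3}+\sum_{m=1}^l\frac{(-1)^{m-1}}{2m^3\binom nm\binom{n+m}m}.
\]
Write $l=l_1p+l_0$ with $0\leq l_0<p$. By Lucas's theorem $t(n,l)\equiv t(k,l_1)t(j,l_0)$, both sides being zero if $j+l_0\geq p$.

Since $n+m<p^2$, neither binomial coefficient in $\gamma(n,l)$ is divisible by $p^2$. So the terms of $p^3\gamma(n,l)$ with $p\nmid m$ vanish modulo $p$. For $m=ip$ the two binomial coefficients are congruent to $\binom ki$ and $\binom{k+i}i$, which are units because $2k<p$. Thus $p^3\gamma(n,l)\equiv\gamma(k,l_1)$. Summing over $l_0$ and $l_1$ gives both congruences.
\end{proof}

\begin{example}
Since $b_3=1445=5\cdot17^2$, the prime $17$ divides $g_{20},g_{37},\ldots,g_{139}$. In general, for $\sqrt{2n}<p\leq n$, the Lemma says that
\begin{equation}\label{e42}
p\mid g_n\iff p\mid a_kb_j.
\end{equation}
\end{example}

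\subsection{The case of $\zeta(3)$}\label{S42}

\begin{prop}\label{p41}
For all $n\geq1$ we have $\log s_n\leq O(n^{2/3})$.
\end{prop}

\begin{proof}
We may take $n$ large. By (ii), $v_p(s_n)\leq3v_p(d_n)$ for every $p$. So the primes $p>n$ contribute nothing positive to $\log s_n$, and those with $p\leq2n^{2/3}$ contribute at most $3\pi(2n^{2/3})\log n\ll n^{2/3}$.

Let $2n^{2/3}<p\leq n$, so that $v_p(s_n)\leq3$. Write $n=kp+j$ with $0\leq j<p$; then $1\leq k\leq n^{1/3}$. Suppose $p$ does not divide the positive integer
\[
A:=(n+1)\prod_{1\leq i\leq n^{1/3}}d_i^3a_i.
\]
Then $j\leq p-2$, and Lemma \ref{l41} gives $p^3(a_n,a_{n+1})\equiv a_k(b_j,b_{j+1})$. This is nonzero modulo $p$ by (iii). Hence $v_p(\ct(X_n))\leq-3$ and $v_p(s_n)\leq0$. The primes in this range which do divide $A$ contribute at most $3\log A$, and
\[
\log A\ll\log n+\sum_{i\leq n^{1/3}}i\ll n^{2/3}.\qedhere
\]
\end{proof}

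\begin{proof}[Proof of Theorem \ref{tA} for $\zeta(3)$]
Choose $C_2$ with $\log s_n\leq C_2N^{2/3}$ whenever $n\leq2N$. If $\ve\leq2C_2N^{-1/3}$, then $N\ll\ve^{-3}$ and there is nothing to prove. Otherwise, for $N<n\leq 2N$, the inequality $\log g_n\geq\ve n$ forces $\log e_n\geq\ve N/2$. Now apply Theorem \ref{tC} with $\rho=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cA}]
By (i) we have $0\leq\frac1n\log g_n\leq6+o(1)$, and $6<\kappa+3$. The asymptotics recalled in the Introduction therefore give
\[
\delta_n=-1+\frac{2\kappa}{\kappa+3-\frac1n\log g_n}+o(1).
\]
If $n_{i+1}/n_i\to1$, the number of $n_i$ in $(N,2N]$ tends to infinity with $N$. By Theorem \ref{tA}, it follows that $\liminf\frac1{n_i}\log g_{n_i}=0$.
\end{proof}

\subsection{The case of $\zeta(2)$}\label{S43}

Let $a'_n$ and $b'_n$ be the solutions of (R2) with initial values $(0,5)$ and $(1,3)$. Then $d_n^2a_n'$ is a positive integer of size $e^{O(n)}$ for $n\geq1$, and $b'_n=\sum_l\binom nl^2\binom{n+l}l$ \cite{Ap,vdP}. Lucas's theorem again gives $b'_{kp+j}\equiv b'_kb'_j$ modulo $p$. In place of \eqref{e41} we have
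\begin{equation}\label{e43}
a'_nb'_{n-1}-a'_{n-1}b'_n=5(-1)^{n-1}/n^2,
\end{equation}
so (ii) persists, and so does (iii) for $p\geq7$. It remains to find a substitute for the second congruence of Lemma \ref{l41}.

Let $p\geq7$ and $0\leq k,j<p$. The numbers $p^2a'_{kp+j}$ are $p$-integral; put $\alpha_k:=p^2a'_{kp}$. Modulo $p$, the recursion at $kp+j$ coincides with the recursion at $j$, and its last term drops out when $j=0$. Hence
\[
p^2a'_{kp+j}\equiv\alpha_kb'_j.
\]
For $k\geq1$, multiplying \eqref{e43} at $n=kp$ by $p^2$ now yields
\[
b'_{p-1}(\alpha_kb'_{k-1}-\alpha_{k-1}b'_k)\equiv5(-1)^{k-1}/k^2=a'_kb'_{k-1}-a'_{k-1}b'_k.
\]
As $\alpha_0=a'_0=0$, induction shows that $b'_{p-1}\alpha_k\equiv a'_k$, provided $p\nmid b'_0\cdots b'_{k-1}$. If also $p\nmid a'_k$, then $\alpha_k\not\equiv0$.

The proof of Proposition \ref{p41} therefore applies with squares instead of cubes, and with $A$ replaced by $(n+1)\prod_{1\leq i\leq n^{1/3}}d_i^2a'_ib'_i$. Combining it with Theorem \ref{tC} as before completes the proof of Theorem \ref{tA}.

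\section{Zeros modulo $p$}\label{S5}

We return to (R3). By \eqref{e42}, the mean value of $\log g_n$ is governed by the numbers
\[
Z_p:=\#\{\,0\leq j<p\mid b_j\equiv0\pmod p\,\}.
\]
We bound these for all $p$ at once, using triples of zeros.

\subsection{Gap polynomials}\label{S51}

For $h\geq2$, let $F_h\in\ZZ[x]$ be the determinant of the tridiagonal matrix of size $h-1$ whose $i^{\text{th}}$ row has the entries
\[
-(x+i)^3,\qquad P(x+i),\qquad-(x+i+1)^3
\]
to the left of, on, and to the right of the diagonal. Its degree is at most $3(h-1)$.

\begin{lem}\label{l51}
\textup{(a)} Every complex zero of $F_h$ satisfies $-h<\mathrm{Re}(x)<-1$.

\textup{(b)} If $p\geq7$ and $2\leq h<p$, then $F_h$ is nonzero in $\FF_p[x]$.

\textup{(c)} If $p\geq7$ divides $b_j$ and $b_{j+h}$, where $0\leq j<j+h<p$, then $h\geq2$ and $p\mid F_h(j)$.
\end{lem}

\begin{proof}
(a) With $y=x+i+\frac12$ we have $P(x+i)=34y^3+\frac32y$. If $|y|\geq\frac12$, then
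\[
|P(x+i)|\geq28|y|^3>16|y|^3\geq|y-\tfrac12|^3+|y+\tfrac12|^3.
\]
So the matrix is strictly diagonally dominant, hence invertible, unless $|x+i+\frac12|<\frac12$ for some $1\leq i\leq h-1$.

(b) Expanding along the last row and comparing with (R3) gives $F_h(-1)=(h-1)!^3\,b_{h-1}$. At $x=-2$ the first row and column split off, so $F_h(-2)=-5\,(h-2)!^3\,b_{h-2}$. By (iii), one of these two values is prime to $p$.

(c) By (iii), $h\geq2$ and $(b_{j+1},\ldots,b_{j+h-1})$ is nonzero modulo $p$. By (R3), this vector lies in the kernel of the matrix at $x=j$, modulo $p$.
\end{proof}

\begin{prop}\label{p51}
For $X\geq2$ we have $\sum_{p\leq X}Z_p\log p\ll X^{8/5}(\log X)^{1/5}$.
\end{prop}

\begin{proof}
Fix an integer $H\geq2$. For $2\leq h,h'\leq H$, put
\[
R_{h,h'}:=\Res\big(F_h(x),F_{h'}(x+h)\big)\in\ZZ.
\]
By Lemma \ref{l51}(a), the zeros of the two polynomials lie on opposite sides of the line $\mathrm{Re}(x)=-h$. Hence $R_{h,h'}\neq0$. The Sylvester matrix has size $O(H)$ and entries at most $H^{O(H)}$, so $\log|R_{h,h'}|\ll H^2\log H$.

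Let $p\geq7$ and $h<p$, and suppose the two polynomials have $t$ common zeros in $\FF_p$. By Lemma \ref{l51}(b), $t\leq\deg F_h$. Modulo $p$, every polynomial in the image of the Sylvester map vanishes at these $t$ points. So the Sylvester matrix has corank at least $t$ modulo $p$, and $t\leq v_p(R_{h,h'})$.

Let $j_1<j_2<\cdots$ be the zeros counted by $Z_p$. At most $2p/H$ indices $i$ have $j_{i+2}-j_i>H$. For any other $i\leq Z_p-2$, Lemma \ref{l51}(c) shows that $j_i$ is a common zero as above, with $h=j_{i+1}-j_i$ and $h'=j_{i+2}-j_{i+1}$. Therefore
\[
Z_p\leq2+\frac{2p}H+\sum_{2\leq h,h'\leq H}v_p(R_{h,h'}).
\]
Multiplying by $\log p$ and summing over $p\leq X$ gives
\[
\sum_{p\leq X}Z_p\log p\ll X+X^2/H+H^4\log H.
\]
Take $H=\lceil(X^2/\log X)^{1/5}\rceil$.
\end{proof}

\subsection{The mean value}\label{S52}

\begin{proof}[Proof of Theorem \ref{tB}]
We may take $N$ large. Put $Y:=2N^{3/5}$. By (i), the primes $p\leq Y$ contribute $\ll\pi(Y)\log N\ll Y$ to each $\log g_n$ with $n\leq N$. A prime $p>Y$ contributes at most $6\log p$. By (i) and \eqref{e42}, it contributes only if $n=kp+j$ with $k\geq1$, $0\leq j<p$, and either $p\mid a_k$ or $p\mid b_j$.

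In the first case $k\leq N/Y$, and each pair $(k,p)$ arises from at most $p\leq N/k$ values of $n$. Since $\sum_{p\mid a_k}\log p\ll k$, the total contribution to $\sum_{n\leq N}\log g_n$ is
\[
\ll\sum_{k\leq N/Y}\frac Nk\cdot k\ll N^{7/5}.
\]
In the second case it is $\ll\sum_{p\leq N}\frac NpZ_p\log p$. Splitting into dyadic ranges and applying Proposition \ref{p51} bounds this by $O(N^{8/5}(\log N)^{1/5})$.
\end{proof}

\begin{rem}\label{r23}
For a single prime $p\geq7$, parts (b) and (c) of Lemma \ref{l51} give $Z_p\leq1+p/H+\sum_{h\leq H}3(h-1)$, whence $Z_p\ll p^{2/3}$. This is the standard argument mentioned in the Introduction. Inserted in the last proof, it yields $\sum_{n\leq N}\log g_n\ll N^{5/3}$, and so $O(N^{2/3}/\ve)$ exceptional indices in $(N,2N]$.
\end{rem}

\begin{rem}\label{rEnd}
We close by describing what is left of the Problem. Put
\[
\sigma_n:=\sum_{p\leq n,\ p\mid b_n}\log p.
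\]
Discard the primes $p\leq2n^{2/3}$ and those dividing $a_k$ or $b_k$ for some $1\leq k\leq n^{1/3}$. For the remaining $p\leq n$, Lemma \ref{l41} shows that $p\mid g_n$ if and only if $p\mid b_n$. Together with (i), this gives
\[
\sigma_n-O(n^{2/3})\leq\log g_n\leq6\sigma_n+O(n^{2/3}).
\]
So the full conjecture is equivalent to $\sigma_n=o(n)$: the proportion of primes up to $n$ which divide $b_n$ should tend to zero. Theorem \ref{tA} shows that this proportion exceeds a given $\ve$ only boundedly often between $N$ and $2N$. Our argument compares exceptional indices of similar size with one another, and it gives no information about an isolated one.
\end{rem}

\end{document}
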